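# Multisoliton profiles determine the equation: a converse to the separation of variables

Claude

*Autonomous unpublished manuscript*

**Abstract**
Ryssev obtained n-solitons from a nonlinear ODE, which fixes their profile, and a linear PDE, which fixes their motion. We prove a converse. Every smooth evolution equation of order at most 2n − 2 that preserves the KdV or mKdV n-soliton profiles is a combination of flows of the corresponding hierarchy and the scaling, so the linear PDE is forced. The bound on the order is sharp. For the nonlinear Schrödinger (NLS) profiles, the Galilean boost and exactly one exceptional equation must be added.

We establish the following:

- All evolution equations of order at most 2n − 2 that preserve the n-soliton profiles are found. No polynomial form, Lax pair or time-dependence of the solitons is assumed (§1, 5).
- The reduction of Ryssev's ODE to a linear one, and the coefficients of his ansatz, are given for every n (§2, 4).
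- At order 2n − 1 the classification fails. Polynomial equations, however, can be classified at every order (§6).
- The classification extends to complex u, where the dispersion law need not be odd (§7).

The starting point is [1], where the separation is verified equation by equation. Its ODE is an open Toda chain. For KdV, the link between this chain, Hankel determinants and reflectionless potentials is in [2], and §2 is a version of the classical linearization of the chain [3]. The description of solitons and hierarchies in §1, 3 is standard [4, 5]. Equations that preserve the solutions of an ODE are studied in [6] for linear ODEs and in [7] in general. Closest to our question are the three-soliton test for bilinear equations [8] and Zarmi's lists of low-weight polynomial equations that share the one-soliton [9]. To our knowledge, Statements 1, 3 and 4 are new. They concern local evolution equations, so the nonlocal examples of [1] are not covered.

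**1.** Let m = 1 (KdV) or m = 2 (mKdV), $v=u^{m-1}$ and $\epsilon=(-1)^{m-1}$. The functions of [1] are

$$H_0=uv,\qquad y_1=u,\qquad H_j=(\ln y_j)''+H_{j-1},\qquad y_{j+1}=y_jH_j,\qquad r_n=1/y_n. \tag{1}$$

The separation of variables couples the ODE $H_n=0$ with a linear PDE for $r_n$.

We describe the profiles by pairs $\Psi=(R,P)$ of polynomials in λ, with R monic of degree n and deg P < n. Writing $f^-(\lambda)=f(-\lambda)$, put

$$\tilde\Psi=(\tilde R,\tilde P)=(R^-,\ \lambda R^-+P^-)\quad(m=1),\qquad \tilde\Psi=(-P^-,\ R^-)\quad(m=2). \tag{2}$$

For nonzero $k_i$ with distinct squares, impose

$$\Psi(k_i)=\theta_i\tilde\Psi(k_i),\qquad i=1,\dots,n. \tag{3}$$

This is a linear system for 2n coefficients, of Vandermonde type at θ = 0. Its solution is therefore rational in (k, θ) and regular at θ = 0. Let $U(k,\theta)$ be the coefficient of $\lambda^{n-1}$ in P. The *n-soliton profiles* are

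$$u(x)=U(k,\theta),\qquad \theta_i=\pm e^{\eta_i+k_ix}. \tag{4}$$

For n = 1,

$$U_1=-\frac{2k^2\theta}{(1-\theta)^2}\quad(m=1),\qquad U_1=-\frac{2k\theta}{1+\theta^2}\quad(m=2). \tag{5}$$

With negative θ these are the familiar sech² and sech.

The hierarchies come from the formal solution $W=\sum_{j\ge0}s_j\lambda^{-j-1}$ of $W'=\lambda W-u-vW^2$, that is,

$$s_0=u,\qquad s_{j+1}=s_j'+v\sum_{a+b=j-1}s_as_b .$$

Put $\tilde W=\lambda+W^-$ for m = 1 and $\tilde W=-1/W^-$ for m = 2. For an odd polynomial Ω define

$$K_\Omega=\operatorname{res}\frac{\Omega W}{1-W/\tilde W}, \tag{6}$$

where res is the coefficient of $\lambda^{-1}$. Then $K_{\lambda^j}$ is $u^{(j)}$ plus nonlinear terms of lower order. In particular $K_\lambda=u'$ and $K_{\lambda^3}=u'''+6u^mu'$.

Fix the signs in (4), a small box $\mathcal O$ of parameters (k, η) and a small x-interval I, on which (3) is nondegenerate. Let $F(x,u,\dots,u^{(N)})$ be smooth near the jets of these profiles. We say that $u_t=F$ *preserves the profiles* if at each point of $\mathcal O$ there is a vector X with

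$$F[u](x)=Xu(x)\quad(x\in I),\qquad X=\sum_i(\alpha_i\partial_{\eta_i}+\beta_i\partial_{k_i}). \tag{7}$$

In other words, the equation can be solved by letting k and η depend on t in some way. If F contains t, everything below applies at each t.

**Statement 1.** Let n ≥ 2 and 1 ≤ N ≤ 2n − 2. The equation $u_t=F$ preserves the n-soliton profiles if and only if, on the open set formed by their jets,

$$F=K_\Omega+c\,(xu'+2u/m), \tag{8}$$

where c is a constant and Ω is an odd polynomial of degree at most N. In that case $r_n$ obeys the linear PDE

$$\partial_tr_n=\Omega(\partial_x)r_n+c\,[xr_n'-(2n+1-m)r_n]. \tag{9}$$

For example, a third-order equation that preserves the three-soliton profiles must be $u_t=a(u'''+6u^mu')+bu'+c(xu'+2u/m)$. If F is analytic on a connected domain, (8) holds throughout it. The proof is completed in §5.

Conventions. A prime is an x-derivative and a dot is a derivative in the spectral variable. We write $\partial_i=\partial_{\eta_i}=\theta_i\partial_{\theta_i}$ and, for pairs, $\langle a,b\rangle=a_1b_2-a_2b_1$. The operation (2) is applied to arbitrary pairs.

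**2.** Put $\nabla a=(a_1'-va_2,\ a_2'-\lambda a_2+ua_1)$. Direct calculation gives

$$\langle a,b\rangle'=\lambda\langle a,b\rangle+\langle\nabla a,b\rangle+\langle a,\nabla b\rangle,\qquad \widetilde{\nabla a}=(\nabla+\lambda)\tilde a,\qquad \langle\tilde a,\tilde b\rangle=\langle a,b\rangle^-,\qquad \tilde{\tilde a}=\epsilon a. \tag{10}$$

Hence $\Delta=\langle\Psi,\tilde\Psi\rangle$ has the form $\lambda^{2-m}A(\lambda)$, with A even and of leading term $(-1)^n\lambda^{2n}$. If ∇Ψ = 0, then Δ′ = 0. Also P/R then solves the Riccati equation above, so P/R = W.

**Statement 2.** Let $H_n=0$, with $y_1,\dots,y_n$ nonzero. Then ∇Ψ = 0 for a pair Ψ of degree n, and

$$A(\partial_x)\,r_n=2-m .$$

Proof. Let $q_j=y_j'/y_j$. By (1), $q_j'=H_j-H_{j-1}$, and $H_j'=H_j(q_{j+1}-q_j)$ for 1 ≤ j < n. Define

$$\Psi_0=(1,0),\qquad \Psi_{j+1}=(\lambda-q_{j+1})\Psi_j-H_j\Psi_{j-1},$$

where $H_0\Psi_{-1}$ stands for (0, −u). Then $\langle\Psi_{j-1},\Psi_j\rangle=y_j$. Moreover $\nabla\Psi_j=-H_j\Psi_{j-1}$. This is immediate for j = 0, 1, and the induction step is

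$$\nabla\Psi_{j+1}=-q_{j+1}'\Psi_j-H_j[(\lambda-q_j)\Psi_{j-1}-H_{j-1}\Psi_{j-2}]=-H_{j+1}\Psi_j .$$

Take $\Psi=\Psi_n$ and $\Phi=-r_n\Psi_{n-1}$. We get ∇Ψ = 0, ⟨Ψ, Φ⟩ = 1 and $\nabla\Phi=-\lambda\Phi-r_n\Psi$. By (10), the polynomial $S=\langle\tilde\Psi,\Phi\rangle$ satisfies

$$S'+\lambda S=r_n\Delta. \tag{11}$$

In coefficients this reads $S_j'+S_{j-1}=\Delta_jr_n$. For m = 2, apply $(-\partial_x)^j$ and sum over j ≥ 0 to get $A(\partial_x)r_n=0$. For m = 1, apply $(-\partial_x)^{j-1}$ and sum over j ≥ 1 to get $A(\partial_x)r_n=S_0$. Here $S_0=1$, because $\tilde\Psi(0)=\Psi(0)$. ∎

**3.** We need five properties of the profiles.

(a) *Reflection.* By (10), the system (3) is unchanged under $(k_j,\theta_j)\to(-k_j,\epsilon/\theta_j)$. Therefore

$$\Delta=\lambda^{2-m}\prod_i(k_i^2-\lambda^2).$$

We put $D_j=\dot\Delta(k_j)$. At each root of Δ the vectors Ψ and $\tilde\Psi$ are nonzero multiples of each other. A common root of R and P would thus be a double root of Δ, so R and P are coprime.

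(b) *The profiles solve $H_n=0$.* For u given by (4), both components of ∇Ψ have degree less than n. By (10) and $\theta_i'=k_i\theta_i$, this pair satisfies (3), which is now a homogeneous system. So ∇Ψ = 0 and W = P/R. We use the known identity [2, §2]

$$\tau_j\equiv\det(s_{a+b})_{0\le a,b<j}=y_1\cdots y_j .$$

Since W is rational of degree n, Kronecker's theorem gives $\tau_n\ne0$ and $\tau_{n+1}=0$. No $H_j$ with j < n vanishes identically, since Statement 2 would then lower the degree of W. Hence $H_n=0$.

(c) *The jets $u,\dots,u^{(2n-1)}$ at any $x\in I$ are local coordinates on $\mathcal O$.* First, Ψ determines k through the roots of Δ, and then θ through (3). Next, $\delta W=\langle\Psi,\delta\Psi\rangle/R^2$. By coprimality, $\delta\Psi\mapsto\langle\Psi,\delta\Psi\rangle$ is a bijection onto the polynomials of degree less than 2n. So $s_0,\dots,s_{2n-1}$ are local coordinates, and $s_j=u^{(j)}+$ lower-order terms. It follows that X in (7) is unique and smooth.

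(d) *Degenerations.* At θ = 0 we have $R=\prod(\lambda-k_i)$, P = 0 and $\Delta=R\tilde P$. To first order $P(k_i)=\theta_i\tilde P(k_i)$, so Lagrange interpolation gives

$$U=\sum_ic_i\theta_i+O(\theta^2),\qquad c_i=D_i\prod_{l\ne i}(k_i-k_l)^{-2}. \tag{12}$$

If $\theta_i=0$ for all i ≠ l, then Ψ is divisible by each of these $\lambda-k_i$. Cancelling the factors gives

$$U=U_1(k_l,\hat\theta_l),\qquad \hat\theta_l=\theta_l\prod_{i\ne l}\frac{k_i+k_l}{k_i-k_l}. \tag{13}$$

(e) *Both terms of (8) preserve the profiles.* U is homogeneous of degree 2/m in k, so $\sum k_i\partial_{k_i}u=xu'+2u/m$.

Now let $X=\sum\Omega(k_i)\partial_i$ and $f=\tilde P\,XP-P\,X\tilde P$. Applying X to (3) shows that $f=\Omega P\tilde P$ at each $k_i$. By (a) and the oddness of Ω, the same holds at $-k_i$. For m = 1 both sides vanish at 0. Thus $(f-\Omega P\tilde P)/\Delta$ is a polynomial. Since $\operatorname{res}f/\Delta=Xu$ and $P\tilde P/\Delta=W/(1-W/\tilde W)$, we obtain $Xu=K_\Omega$.

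**4.** The main tool is an explicit formula for the vector field $V=\partial/\partial u^{(2n-1)}$ in the variables (k, θ).

Let Φ be the unique pair of degree less than n with ⟨Ψ, Φ⟩ = 1. It is the same Φ as in §2. The variation δΨ = Φ gives $\delta W=R^{-2}=\lambda^{-2n}+\dots$, so VΨ = Φ by (c). Also VΦ = 0, since ⟨Ψ + sΦ, Φ⟩ = 1 for all s. Put

$$S=\langle\tilde\Psi,\Phi\rangle,\qquad T=\langle\Psi,\tilde\Phi\rangle=\epsilon S^-,\qquad \Gamma=\langle\Phi,\tilde\Phi\rangle .$$

Then $\tilde\Psi=S\Psi+\Delta\Phi$ and $\tilde\Phi=-\Gamma\Psi+T\Phi$. Since $\langle\tilde\Psi,\tilde\Phi\rangle=1$, we have

$$ST+\Delta\Gamma=1,\qquad S(k_i)=\theta_i^{-1},\qquad T(k_i)=\theta_i .$$

Moreover VΔ = T − S and VT = Γ. Apply V to $\Delta(k_i)=0$ and to $T(k_i)=\theta_i$, and find $\Gamma(k_i)$ by differentiating ST + ΔΓ = 1 in λ. The result is

$$Vk_i=\frac{\theta_i^{-1}-\theta_i}{D_i},\qquad V\ln\theta_i=-\frac{(\dot S+\dot T)(k_i)}{D_i}. \tag{14}$$

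We know S at all roots of Δ, and deg S < deg Δ. Hence

$$\frac S\Delta=\sum_j\frac1{D_j}\Big(\frac{\theta_j^{-1}}{\lambda-k_j}+\frac{\theta_j}{\lambda+k_j}\Big)+\frac{b_0}\lambda,\qquad b_0=\frac{2-m}{\prod k_l^2}. \tag{15}$$

By (11), $r_n=\operatorname{res}S/\Delta$, so

$$r_n=\sum_j\frac{\theta_j+\theta_j^{-1}}{D_j}+b_0. \tag{16}$$

This is the ansatz of [1], with its coefficients determined for every n.

Since $T/\Delta=-(S/\Delta)^-$, formula (15) also gives

$$\frac{S+T}\Delta=\sum_j\frac{\theta_j+\theta_j^{-1}}{D_j}\,\frac{2\lambda}{\lambda^2-k_j^2}+\frac{2b_0}\lambda .$$

Substitution into (14) yields

$$V=\sum_j\frac{\theta_j^{-1}A_j^+-\theta_jA_j^-}{D_j}+C,\qquad A_j^\pm=\partial_{k_j}\pm\sum_l\sigma_{jl}\partial_l,\qquad C=-2b_0\sum_l\frac{\partial_l}{k_l}, \tag{17}$$

$$\sigma_{jl}=\frac{2k_l}{k_j^2-k_l^2}\quad(l\ne j),\qquad \sigma_{jj}=-\partial_{k_j}\ln D_j .$$

**5.** Proof of Statement 1. Sufficiency is §3(e). Equation (9) follows from (16), because $r_n$ is homogeneous of degree −(2n + 1 − m) in k. We prove necessity in three steps.

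*Step 1: X preserves 2n fields of planes.* We work in the coordinates (k, η), and $A_j^\pm$ now denotes the expression (17) in these coordinates. The derivative $\partial_{k_j}$ at fixed θ becomes $\partial_{k_j}-x\partial_j$. Thus V at the point x is the field

$$V_x=\sum_j\frac{\theta_j^{-1}(A_j^+-x\partial_j)-\theta_j(A_j^--x\partial_j)}{D_j}+C .$$

Because N ≤ 2n − 2, the field $V_x$ annihilates both u(x) and F[u](x) = Xu(x). Hence

$$[V_x,X]\,u(x)=0,\qquad x\in I. \tag{18}$$

The commutator equals $\sum_j(\theta_j^{-1}Y_j^+-\theta_jY_j^-)/D_j+[C,X]$, where

$$Y_j^\pm=[A_j^\pm,X]-x[\partial_j,X]+g_j^\pm(A_j^\pm-x\partial_j) \tag{19}$$

and the scalars $g_j^\pm$ are affine in x.

Fix a point of $\mathcal O$ at which the $k_i$ are rationally independent. Then (18) is a rational identity in $x,\theta_1,\dots,\theta_n$. These functions of x are algebraically independent, so the identity holds with x and θ as independent variables.

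Multiply it by $\theta_j$ and set $\theta_j=0$. Then choose l ≠ j and set all other $\theta_i$ except $\theta_l$ to zero. By (13), $Y_j^+$ annihilates $U_1(k_l,\hat\theta_l)$ for all $\theta_l$. The functions $\partial_kU_1$ and $\theta\partial_\theta U_1$ of θ are linearly independent by (5). So $Y_j^+k_l=0$ and $Y_j^+\ln\hat\theta_l=0$ for every l ≠ j. Given the first set of equalities, the second reads $Y_j^+\eta_l=\sigma_{jl}Y_j^+k_j$.

The limit $\theta_j\to\infty$ is treated in the same way. By §3(a) it inverts the j-th factor of (13), which changes the sign of $\sigma_{jl}$. Thus $Y_j^\pm$ lies in the plane

$$\mathcal D_j^\pm=\{Y:\ Yk_l=0,\ Y\eta_l=\pm\sigma_{jl}Yk_j\ \text{ for all } l\ne j\}=\operatorname{span}(A_j^\pm,\partial_j).$$

This holds for every x, so (19) gives

$$[A_j^\pm,X]\in\mathcal D_j^\pm,\qquad[\partial_j,X]\in\mathcal D_j^\pm. \tag{20}$$

The chosen points are dense, so (20) holds on all of $\mathcal O$.

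*Step 2: the solitons move independently.* Since n ≥ 2, the planes $\mathcal D_j^+$ and $\mathcal D_j^-$ meet only in the line of $\partial_j$. The second inclusion in (20) therefore says that β does not depend on η, and that $\alpha_l$ does not depend on $\eta_j$ for j ≠ l.

The $k_l$-component of the first inclusion gives $\partial_{k_j}\beta_l=0$, so $\beta_l=\beta_l(k_l)$. Its $\eta_l$-component is

$$\partial_{k_j}\alpha_l\pm\sigma_{jl}\partial_l\alpha_l\mp X\sigma_{jl}=\pm\sigma_{jl}\dot\beta_j .$$

Using both signs, we get $\alpha_l=\alpha_l(k_l,\eta_l)$ and

$$\partial_l\alpha_l=\dot\beta_j+\frac{\beta_l}{k_l}-2\,\frac{k_j\beta_j-k_l\beta_l}{k_j^2-k_l^2}. \tag{21}$$

Fix $\eta_l$ and apply part A of the Appendix, with $z=k_j^2$, $w=k_l^2$ and $a=\dot\beta_j/2$. It shows that $k\beta_j(k)$ and $k\beta_l(k)$ are the same polynomial $p_2k^4+p_1k^2+p_0$, and that $da/dz=p_2$. The last equality reads $3p_2/2+p_0/(2z^2)=p_2$, so $p_2=p_0=0$.

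Hence $\beta_l=ck_l$ with one constant c, and (21) gives $\partial_l\alpha_l=0$. Subtracting the scaling term of (8) from F, we are left with

$$F=\sum_i\omega_i(k_i)\,\partial_iU .$$

*Step 3: the velocities come from one odd polynomial.* Return to the variables (k, θ). For fixed k, the function VF is rational in θ and vanishes on an open set, so it vanishes identically.

Let θ tend to 0 along a ray with nonzero coordinates. By (12) and (17), only the terms $\theta_j^{-1}A_j^+(\omega_ic_i\theta_i)/D_j$ can survive. For i ≠ j they vanish, because $c_i\theta_i=-2k_i^{3-m}\hat\theta_i$ and $A_j^+\hat\theta_i=0$. For i = j they equal $\partial_{k_j}(\omega_jc_j/D_j)$, by the formula for $\sigma_{jj}$. Thus

$$\sum_j\partial_{k_j}\Big[\omega_j(k_j)\prod_{l\ne j}(k_j-k_l)^{-2}\Big]=0. \tag{22}$$

By part B of the Appendix, all $\omega_j$ are restrictions of one polynomial Ω of degree at most 2n − 2.

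Repeat this argument after the reflection $(k_1,\theta_1)\to(-k_1,\epsilon/\theta_1)$. It replaces $\omega_1(\lambda)$ by $-\omega_1(-\lambda)$ and leaves $\omega_2$ unchanged. So −Ω(−λ) = Ω(λ), and $F=K_\Omega$ by §3(e). Finally, $K_\Omega$ has order exactly deg Ω and the jets are independent coordinates, so deg Ω ≤ N. ∎

**6.** The bound N ≤ 2n − 2 cannot be raised. By §3(c), every vector field X on $\mathcal O$ defines through (7) an equation of order at most 2n − 1 that preserves the profiles.

There are also explicit autonomous examples. The equations for $q_j$ and $H_j$ in §2 show that

$$\mathcal E=\sum_{j=1}^nq_j^2+2\sum_{j=1}^{n-1}H_j+\frac2mH_0$$

is constant on each profile. So $u_t=\phi(\mathcal E)u'$ preserves the profiles for any function φ. As $\mathcal E$ is quadratic in $u^{(2n-1)}$, this equation is not of the form (8) unless φ is constant. Three solitons therefore single out KdV among third-order equations, while two do not.

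Polynomial equations are more rigid. Give $u^{(j)}$ the weight j + 2/m.

**Statement 3.** Let n ≥ 1, and let F be a polynomial in u, u′, … with constant coefficients, of any order. Then $u_t=F$ preserves the n-soliton profiles if and only if $F=K_\Omega+Z$, where Ω is odd and Z lies in the ideal generated by the (n+1)×(n+1) minors of $(s_{a+b})_{a,b\ge0}$. If all terms of F have weight less than (n + 1)(n + 2/m), then Z = 0. This bound is sharp.

Proof. At rationally independent k, treat x and θ in (7) as independent. The left side does not contain x, while the coefficient of x on the right is $\sum\beta_i\partial_iU$. By (12), β = 0.

Now expand (7) at θ = 0. We find that F has no constant term and that $\alpha_i=\Omega(k_i)$, where $\Omega(\partial_x)u$ is the linear part of F. After a reflection we likewise find $-\alpha_i=\Omega(-k_i)$. So Ω is odd, and $Z=F-K_\Omega$ vanishes on the profiles.

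Write Z as a polynomial in the $s_j$. By §3(c), it vanishes on the coefficients of every fraction P/R. In particular it vanishes on all sequences $s_j=\sum_{i=1}^nw_i\mu_i^j$. The polynomials with this property form the ideal of a secant variety of the rational normal curve, and this ideal is generated by the stated Hankel minors (see [10, §2]). Conversely, the minors vanish on the profiles because W has degree n.

Each $s_j$ has weight j + 2/m. So the minors are homogeneous of weight at least n(n + 1) + 2(n + 1)/m, with equality for $\tau_{n+1}$. ∎

For n = m = 1, the minor $\tau_2=uu''-u'^2+u^3$ is the first local special polynomial of [9].

**7.** Now let u be complex and $v=\bar u$. In the formulas for m = 2, replace $f^-$ by $f^*(\lambda)=\overline{f(-\bar\lambda)}$. Take distinct complex $k_1,\dots,k_n$ with positive real parts and complex $\eta_i$, ranging over small discs. Then (3) and (4) give the n-soliton profiles of the focusing NLS equation. In (6) we allow every polynomial with $\Omega^*=-\Omega$. For instance,

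$$K_i=iu,\qquad K_{i\lambda^2}=i(u''+2|u|^2u).$$

**Statement 4.** Let n ≥ 2, and let F be a smooth function of x and of $u,\bar u$ and their derivatives up to order 2n − 2. Then $u_t=F$ preserves these profiles if and only if, on their jets,

$$F=K_\Omega+a_1(xu'+u)+ia_2\,xu+ia_3\,u\arg\tau_n, \tag{23}$$

with real constants $a_j$, $\Omega^*=-\Omega$ and deg Ω ≤ 2n − 2. If F has order less than 2n − 2, then $a_3=0$.

For n = 2 this lists all second-order equations that preserve the two-soliton profiles. The exceptional term is then $iu\arg(uu''-u'^2+|u|^2u^2)$.

Proof. Put $k_{n+i}=-\bar k_i$ and $\eta_{n+i}=i\pi-\bar\eta_i$, so that $\theta_{n+i}=-1/\bar\theta_i$. Then (3) holds for all 2n indices, and $\Delta=(-1)^n\prod_{i=1}^{2n}(\lambda-k_i)$.

Treating Ψ and $\tilde\Psi$ as independent unknowns makes U and $\bar U$ rational functions of 4n independent variables (k, θ). They are regular where n of the $\theta_i$ are 0 and the other n are ∞, since the system is of Vandermonde type there. From now on indices run to 2n, and derivatives are Wirtinger derivatives. The arguments of §3(a), (b), (c), (e) are unchanged, with the 2n roots $k_i$ in place of $\pm k_i$.

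*Sufficiency.* Put $G=\sum\partial_{k_i}$ and $E=\sum\partial_i$. A common shift of the $k_i$ at fixed θ leaves U unchanged, and EU = U. So the real fields iE and iG give iu and ixu. By (1), $(\ln\tau_n)''=H_n-H_0=-|u|^2$ is real. Hence $\arg\tau_n$ is affine in x on each profile, and the last term of (23) is tangent to the profiles too.

*The field V.* For $V=\partial/\partial u^{(2n-1)}$ we now have VΨ = Φ and $V\tilde\Psi=0$. So VΔ = −S and VS = 0, while $S(k_i)=\theta_i^{-1}$ and deg S < 2n. As in §4,

$$V=\sum_j\frac{\theta_j^{-1}A_j^+}{D_j},\qquad\sigma_{jl}=\frac1{k_j-k_l}\quad(l\ne j),\qquad\sigma_{jj}=-\sum_{l\ne j}\sigma_{jl}=-\partial_{k_j}\ln D_j .$$

We define $A_j^\pm$, $Y_j^+$ and $\mathcal D_j^\pm$ as before, with these σ.

*Step 1.* The field $[V_x,X]$ annihilates u(x) and $\bar u(x)$. As before, x and θ may be taken independent. Multiply by $\theta_j$ and set $\theta_j=0$. Keep two other variables $\theta_l,\theta_p$ free, send n − 2 of the rest to 0, and send the remaining n − 1 to ∞. Cancelling the factors of Ψ and $\tilde\Psi$ leaves the one-soliton

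$$\frac1U=\frac{\hat\theta_p^{-1}-\hat\theta_l^{-1}}{k_l-k_p},\qquad\frac1{\bar U}=\frac{\hat\theta_p-\hat\theta_l}{k_l-k_p},\qquad\hat\theta_l=\theta_l\,\frac{\prod_{\theta_i=\infty}(k_i-k_l)}{\prod_{\theta_i=0}(k_l-k_i)} .$$

The vector $Y=Y_j^+$ annihilates both functions, which forces $Y(k_l-k_p)=0$ and $Y\ln\hat\theta_l=0$. So all $Yk_l$ with l ≠ j have one value g, and $Y\eta_l+xg=\sigma_{jl}(Yk_j-g)$. This means

$$[A_j^+,X]-x[\partial_j,X]\equiv g\,(G-xE)\pmod{\mathcal D_j^+}.$$

Here g is affine in x. Since $E\notin\mathcal D_j^+$, the x² term shows that g does not depend on x. Complex conjugation interchanges the families of planes $\mathcal D^+$ and $\mathcal D^-$. So (20) is replaced by

$$[A_j^\pm,X]\equiv\gamma_j^\pm G,\qquad[\partial_j,X]\equiv\gamma_j^\pm E\pmod{\mathcal D_j^\pm}, \tag{24}$$

with some functions $\gamma_j^\pm$.

*Step 2.* For l ≠ j, the second relation gives $\partial_j\beta_l=0$ and $\partial_j\alpha_l=\gamma_j^\pm\pm\sigma_{jl}\partial_j\beta_j$. The $\sigma_{jl}$ differ for different l, so $\partial_j\beta_j=0$ and $\partial_j\alpha_l=\gamma_j^+=\gamma_j^-\equiv\gamma_j$.

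The first relation then gives $\partial_{k_j}\beta_l=\gamma_j$, $\partial_{k_j}\alpha_l=0$ and

$$\partial_l\alpha_l=\partial_{k_j}\beta_j-\frac{\beta_j-\beta_l}{k_j-k_l}-\sum_{p\ne j,l}(\gamma_p-\gamma_j)\frac{k_j-k_l}{k_j-k_p}. \tag{25}$$

Being equal to $\partial_{k_j}\beta_l$, the function $\gamma_j$ does not depend on η. Being equal to $\partial_j\alpha_l$, it can depend only on $k_l$, and this holds for each l ≠ j. So it is constant. For p ≠ j, l, the variable $k_p$ now enters (25) only through the p-th term of the sum. Hence all $\gamma_j$ equal one constant γ, which is real by conjugation and depends linearly on F.

Suppose γ = 0. Then $\beta_l(k_l)$ and $\alpha_l(k_l,\eta_l)$ are holomorphic. Part A of the Appendix, applied to (25) with $a=\dot\beta_j$, makes all $\beta_l$ one quadratic polynomial with $2p_2=p_2$. As X is real, $\beta_l=a_1k_l+ia_2$ with real $a_1,a_2$, and (25) gives $\partial_l\alpha_l=0$. After subtracting the second and third terms of (23), we again have $F=\sum\omega_i(k_i)\partial_iU$.

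*Step 3.* Choose a set of n indices, and let $\theta_i$ tend to 0 on this set and to ∞ outside it. Formula (12) holds with the sum and product restricted to the set, and $A_j^+(c_i\theta_i)=0$ for distinct i, j in it. So VF = 0 gives (22), restricted in the same way.

The sets {1, …, n} and {2, …, n + 1} show that $\omega_1,\dots,\omega_{n+1}$ are one polynomial Ω of degree at most 2n − 2. Since $\alpha_{n+i}=-\bar\alpha_i$, we get $\Omega^*=-\Omega$, and then $\omega_i=\Omega$ for all i. So $F=K_\Omega$.

Thus the equations with γ = 0 are exactly (23) with $a_3=0$. The term $iu\arg\tau_n$ is not among them: $\tau_n$ is $\tau_{n-1}u^{(2n-2)}$ plus terms of lower order, so this term is not polynomial in the top derivatives. It therefore has γ ≠ 0, and subtracting a multiple of it reduces any F to the case γ = 0. The same dependence on $u^{(2n-2)}$ proves the last assertion. ∎

Here $r_n=\sum_j\theta_j^{-1}/D_j$. For $F=K_\Omega$ the linear PDE is therefore $\partial_tr_n=-\Omega(-\partial_x)r_n$, with no parity condition on Ω.

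**Appendix**

In both facts below, the variables range over disjoint intervals and the functions are smooth, or they range over disjoint discs and the functions are holomorphic.

A. *If $f(z)-g(w)=(z-w)[a(z)+b(w)]$, then f and g are the same polynomial $p_2z^2+p_1z+p_0$, and $da/dz=p_2$.*

Applying $\partial_z\partial_w$ gives da/dz = db/dw, so both equal a constant $p_2$. The right side is then $p_2(z^2-w^2)+p_1(z-w)$, and the claim follows.

B. *If (22) holds with n ≥ 2, then all $\omega_j$ are restrictions of one polynomial of degree at most 2n − 2.*

Fix $k_2,\dots,k_n$. For j ≥ 2 put $e_j=\omega_j(k_j)\prod_{l\ne1,j}(k_j-k_l)^{-2}$, which does not contain $k_1$. Integrating (22) in $k_1$ gives

$$\frac{\omega_1(k_1)}{\prod_{l\ge2}(k_1-k_l)^2}=\text{const}+\sum_{j\ge2}\Big[\frac{\partial_{k_j}e_j}{k_1-k_j}+\frac{e_j}{(k_1-k_j)^2}\Big].$$

So $\omega_1$ is the restriction of a polynomial Ω of degree at most 2n − 2. The double pole at $k_j$ shows that $\Omega(k_j)=\omega_j(k_j)$. Since Ω is determined by $\omega_1$ alone, this holds for all values of $k_2,\dots,k_n$.

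**References**

[1] B. P. Ryssev, Multisoliton solutions via a separation of variables, arXiv:2105.08226.

[2] S. Tsujimoto, A. Zhedanov, Toda–Schrödinger correspondence and orthogonal polynomials, arXiv:1404.2012.

[3] J. Moser, Finitely many mass points on the line under the influence of an exponential potential – an integrable system, Lecture Notes in Physics 38 (1975) 467.

[4] A. Zabrodin, Lectures on nonlinear integrable equations and their solutions, arXiv:1812.11830.

[5] M. J. Ablowitz, D. J. Kaup, A. C. Newell, H. Segur, The inverse scattering transform – Fourier analysis for nonlinear problems, Stud. Appl. Math. 53 (1974) 249.

[6] S. R. Svirshchevskii, Lie–Bäcklund symmetries of linear ODEs and generalized separation of variables in nonlinear equations, Phys. Lett. A 199 (1995) 344.

[7] M. Kunzinger, R. O. Popovych, Generalized conditional symmetries of evolution equations, arXiv:1011.0277.

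[8] J. Hietarinta, A search for bilinear equations passing Hirota's three-soliton condition. I, J. Math. Phys. 28 (1987) 1732.

[9] Y. Zarmi, Special polynomials and soliton dynamics, arXiv:1007.3232.

[10] A. Conca, M. Mostafazadehfard, A. K. Singh, M. Varbaro, Hankel determinantal rings have rational singularities, arXiv:1709.05685.
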